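\documentclass[preprint,aps,prd,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent{\it Proof.} }{\hfill$\Box$\par\medskip}
\def\d{{\rm d}}
\def\H{{\mathbb H}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\g{{\mathfrak g}}
\def\L{{\cal L}}
\def\tr{{\rm tr}\,}

\begin{document}

\title{On complete Euclidean duals of de Sitter cosmologies in $2+1$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $2+1$ dimensions, Lorentzian gravity with a positive cosmological constant and Euclidean gravity with a negative one are described by the same flat $SO(3,1)$ connections. Corichi and Gomberoff used this to pair the Euclidean BTZ black holes with $T^2$ cosmologies. In higher genus, the known form of the duality assigns to a general cosmology only an incomplete Euclidean region. We prove that every maximal expanding de Sitter cosmology of genus $g\geq2$ has a complete Euclidean dual. It has a single asymptotic boundary and finitely many disjoint closed horizons, along which it is conical. For almost every cosmology all the conical defects can be made arbitrarily small, but at least $6g-6$ of them must be present. In genus one the statement fails, and we determine when a complete dual exists.
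\end{abstract}

\maketitle

\section{Introduction}

Gravity in three dimensions has no local degrees of freedom, so that questions about the global structure of space-time can often be answered exactly. It is a theory of flat connections \cite{AT,Witten}, and yet it contains particles \cite{DJ}, black holes \cite{BTZ} and closed universes \cite{Ezawa}. The gauge group is $SO(3,1)$ both for Lorentzian signature with $\Lambda>0$ and for Euclidean signature with $\Lambda<0$. Corichi and Gomberoff \cite{CG} proposed that each point of the reduced phase space should therefore be read as a pair of globally defined space-times, one of each signature. They constructed this {\it holonomy duality} for point particles and for spatial topology $T^2$. In the latter case the Euclidean partner is a BTZ black hole, or one of the singular ``off-shell'' black holes of Carlip and Teitelboim \cite{CT}.

In higher genus the Lorentzian side is well understood. Mess \cite{Mess} and Scannell \cite{Scannell} classified the expanding de Sitter cosmologies by the complex projective structure on their future boundary. The same structure determines a hyperbolic {\it end} \cite{KT,KP}. Benedetti and Bonsante \cite{BB} related the two geometries by a canonical Wick rotation, and Chen and Schlenker \cite{ChS} extended the correspondence to particles with cone angles less than $\pi$. An end, however, is incomplete: it stops at a bent surface, and has no interior playing the role of the BTZ horizon. Complete Euclidean partners are available for special cosmologies, such as those defined by Kleinian groups \cite{Krasnov}, and for their conical deformations \cite{Br1,Br2}. For complex metrics obeying the Kontsevich--Segal--Witten condition, Chae \cite{Chae} has recently found that a real slice of higher genus has no smooth cap at all.

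In this paper we complete the Euclidean side for {\it every} cosmology of genus $g\geq 2$. The only singularities we allow are those of the off-shell black hole without twist, that is, conical defects along disjoint closed geodesics. We call these geodesics horizons.

An example shows what is involved. Set $|\Lambda|=1$ and let $X$ be a closed hyperbolic surface. The metrics
\begin{equation}
\d s^2_L=-\d t^2+\sinh^2 t\;\d s^2_X ,\qquad
\d s^2_E=\d r^2+\cosh^2 r\;\d s^2_X ,\qquad t,r>0,
\end{equation}
have the same holonomy. Cut $X$ along a simple closed geodesic $\gamma$, with arclength $\varphi$, and insert the wedges $0\leq\theta\leq w$ of
\begin{equation}
\begin{split}
\d s^2_L&=-\d t^2+\cosh^2t\,\d\theta^2+\sinh^2t\,\d\varphi^2,\\
\d s^2_E&=\d r^2+\sinh^2r\,\d\theta^2+\cosh^2r\,\d\varphi^2 .
\end{split}
\label{wedge}
\end{equation}
These are pieces of the $T^2$ cosmology and of the BTZ black hole. Suppose that $X$ is the totally geodesic boundary of a compact hyperbolic manifold $Q$. Gluing in $Q$ at $r=0$ gives a complete Euclidean space, with a horizon of cone angle $2\pi+w$ along $\gamma$. By a theorem of Fujii and Soma \cite{FS}, these examples are dense in the phase space. But only countably many $X$ qualify, so the examples fill countably many curves in a space of dimension $12g-12$. Our main result reaches all the other points.

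A cosmology is specified by a hyperbolic surface $X$ and a measured lamination $\lambda$, which generalizes the weighted curve $w\gamma$. Precise definitions are given in Sec.~\ref{sec:2}.

\begin{theorem}\label{main}
Every de Sitter cosmology $(X,\lambda)$ of genus $g\geq2$ has a complete Euclidean dual. Given $\epsilon>0$, the dual can be chosen with all its cone angles within $\epsilon$ of $2\pi$, apart from one horizon for each closed leaf of $\lambda$. For a leaf of weight $w$, that horizon has cone angle within $\epsilon$ of $2\pi+w$.
\end{theorem}

For almost every cosmology $\lambda$ has no closed leaf, since such a leaf has a holonomy of real trace. The second result shows that the qualifications in Theorem~\ref{main} are needed.

\begin{theorem}\label{sharp}
(a) For almost every cosmology of genus $g\geq2$, each complete dual has at least $6g-6$ horizons whose cone angles are irrational multiples of $\pi$.

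(b) If $\lambda$ has a closed leaf of weight $w>\pi$, each complete dual has a horizon of cone angle at least $\pi+w$.

(c) The $T^2$ cosmology (\ref{wedge}), with $\varphi+i\theta$ taken modulo a lattice, has a complete dual if and only if the lattice contains a nonzero imaginary number. The dual is then unique, and is a BTZ black hole with a possibly conical horizon.
\end{theorem}

The paper is organized as follows. Section~\ref{sec:2} fixes the definitions and states the known results that we use. In Sec.~\ref{sec:3} we construct the duals and prove both theorems. Section~\ref{sec:4} contains some remarks and open questions. The Appendix proves two lemmas needed to continue the geometry beyond the bent surface.

\section{Preliminaries}
\label{sec:2}

All manifolds are oriented. We write $G=PSL(2,\C)\cong SO_0(3,1)$, with Lie algebra $\g$. A {\it projective structure} on a closed surface $S$ is an atlas with values in $\C P^1$ and transition maps in $G$. Let ${\cal P}(S)$ be the space of marked projective structures. A {\it cosmology} is a maximal globally hyperbolic, future complete, locally de Sitter space-time with Cauchy surface $S$. For $g\geq2$ we use the following facts; see \cite{Dumas} for a survey.

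\begin{enumerate}
\item[(F1)] Cosmologies correspond bijectively to points $\sigma\in{\cal P}(S)$, through the structure on future infinity \cite{Mess,Scannell}.

\item[(F2)] The holonomy of $\sigma$ is non-elementary and lifts to $SL(2,\C)$ \cite{GKM}. The holonomy map is a local diffeomorphism from ${\cal P}(S)$ to the manifold ${\cal X}(S)$ of conjugacy classes of non-elementary representations, of real dimension $12g-12$ \cite{Hejhal,Dumas}.

\item[(F3)] Thurston's grafting map $(X,\lambda)\mapsto\sigma$ is a homeomorphism from the product of Teichm\"uller space and the space of measured laminations onto ${\cal P}(S)$ \cite{KT}. Simple closed curves with weight less than any given number are dense among measured laminations.

\item[(F4)] The surfaces $X$ that form the entire totally geodesic boundary of a compact connected hyperbolic 3-manifold are dense in Teichm\"uller space \cite{FS}.
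\end{enumerate}

The end $E=E(\sigma)$ is a hyperbolic metric on $S\times(0,\infty)$ with $\sigma$ at infinity \cite{KT,KP}. Its completion $\bar E$ has a concave boundary $P$, a copy of $X$ bent along $\lambda$. Closed leaves of $\lambda$ are isolated, and along one of weight $w$ the interior angle of $\bar E$ is $\pi+w$. Let $r$ be the distance to $P$. Each $x\in E$ lies in an immersed half-space whose bounding plane is at distance exactly $r(x)$ from $x$. On this half-space $r$ is at least the distance to the plane. Hence:
\begin{equation}
\mbox{each $x\in E$ is the centre of a closed half-ball on which $r>r(x)$, except at $x$.}
\label{halfball}
\end{equation}
For a $T^2$ cosmology the end is the region $r>0$ of the Euclidean metric (\ref{wedge}), modulo the lattice. It also satisfies (\ref{halfball}).

Let $\H_\Theta$ be the space with the Euclidean metric (\ref{wedge}), where $r\geq0$, $\varphi\in\R$, and $\theta$ has period $\Theta$. Thus $\H_{2\pi}=\H^3$. In this paper a {\it cone-manifold} is the interior of a compact connected 3-manifold, with a complete metric such that:
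\begin{itemize}
\item it is hyperbolic outside a finite union of disjoint closed curves, the {\it horizons};
\item along each horizon it is locally isometric to some $\H_\Theta$ along its axis;
\item each boundary point has a neighbourhood identified with a half-space of $\H^3$, together with its disc at infinity.
\end{itemize}
Each boundary component then carries a projective structure, and has a collar foliated by strictly convex surfaces. A {\it complete Euclidean dual} of the cosmology $\sigma$ is a cone-manifold whose whole boundary is $(S,\sigma)$. In particular, the two space-times have the same flat $SO(3,1)$ connection near infinity.

We also need some deformation theory. Let $W$ be a compact 3-manifold containing a link $\L$ with $k$ components. Let $\rho$ be a representation of $\pi_1(W\setminus\L)$ that sends each longitude to a loxodromic element, and each meridian to a possibly trivial rotation about the same axis. Near $\rho$, the longitudes and meridians have complex lengths $L_j$ and $\mu_j$, which are holomorphic functions. Let $\omega(\alpha,\beta)=\int_{\partial W}\tr(\alpha\wedge\beta)$ be Goldman's symplectic form \cite{Goldman}. Stokes' theorem on the complement of a tube around $\L$ gives, with suitable orientations,
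\begin{equation}
\omega(\alpha,\beta)=\frac12\sum_{j=1}^k\Big[\d\mu_j(\alpha)\,\d L_j(\beta)-\d\mu_j(\beta)\,\d L_j(\alpha)\Big]
\label{stokes}
\end{equation}
for $\alpha,\beta\in H^1(W\setminus\L;\g)$. Two further standard results will be used.

\begin{enumerate}
\item[(F5)] Let $W'$ be a compact 3-manifold with $k$ boundary tori. Let $\rho:\pi_1W'\to SL(2,\C)$ be irreducible, and suppose that it sends no torus group into $\{\pm1\}$. Then each component of the representation variety through $\rho$ has complex dimension at least $k-3\chi(W')+3$. This is due to Thurston; see \cite[Prop.~3.2.1]{CuS}.

\item[(F6)] A small deformation of the holonomy of a compact hyperbolic manifold with boundary is realized by a small deformation of its structure, unique up to isotopy and thickening \cite{CEG}. If a boundary torus bounds a tube, and its meridian is deformed to a rotation, the tube can be replaced by a conical one \cite{CHK}.
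\end{enumerate}

\section{Dual space-times: the general case}
\label{sec:3}

The construction has three stages. We first continue $E(\sigma)$ beyond its bent boundary, at the price of creating other asymptotic boundaries. We then make each unwanted boundary flexible, so that its projective structure can be moved freely while $\sigma$ stays fixed. Finally we move it into the dense set of the Introduction, where it can be closed off. We begin with the closing operation.

\subsection{Ends inside a cone-manifold}

The following observation will be used several times. Suppose that an open half-ball of $\H^3$ is isometrically embedded in the regular part of a cone-manifold, with its centre tending to a point of a horizon. Then {\it the horizon runs in the flat face of the half-ball}. Indeed, the central direction of the half-ball makes an angle at least $\pi/2$ with both directions of the horizon, and these two angles add up to $\pi$.

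\begin{lemma}\label{embed}
Let $\sigma$ be the structure on a boundary component of a cone-manifold $N$. The identification of collars extends to an injective local isometry $\Phi$ from all of $E(\sigma)$ into the regular part of $N$. It extends continuously to $\bar E$.
\end{lemma}

\begin{proof}
Such a map exists on $\{r>R\}$ for large $R$. Let $R\geq0$ be the least value for which it exists. Since $N$ is complete, $\Phi$ extends continuously to the level $r=R$. Suppose that $R>0$, and take $x$ on this level, with its half-ball (\ref{halfball}).

If $\Phi(x)$ were on a horizon, the horizon would run in the flat face. It would then meet $\Phi(\{r>R\})$, which is regular. So $\Phi(x)$ is regular.

If $\Phi(x)=\Phi(y)$ for another point $y$ of the level, the two open half-balls would have disjoint images, and so their flat faces would coincide. This contradicts injectivity on $\{r>R\}$. The equality $\Phi(x)=\Phi(y)$ with $r(y)>R$ is also impossible, since a neighbourhood of $y$ would overlap the half-ball at $x$.

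Thus $\Phi$ embeds the compact level $r=R$ in the regular part. It continues to an embedding of $\{r>R-\delta\}$ for some $\delta>0$, a contradiction.
\end{proof}

\begin{lemma}\label{cap}
Suppose that a boundary component of a cone-manifold $N$ has structure $(Y,w\gamma)$, where $\gamma$ is a simple closed geodesic and $Y=\partial Q$ as in (F4). Remove $\Phi(E)$ from $N$, and glue in $Q$ along the map $\Phi:Y\to N$. The result is a cone-manifold without this boundary component, and with the others unchanged. A cone angle $\Theta$, including the angle $2\pi$ at a regular point, changes by at most $w\Theta/\pi$.
\end{lemma}

\begin{proof}
The map $\Phi$ need not be injective on $Y$, so we examine a point $p\in\Phi(Y)$. Each preimage of $p$ has a neighbourhood in $\bar E$ that is a sector of a ball, of angle $\pi$ or $\pi+w$. The interiors of these sectors embed disjointly in a small ball about $p$. Comparing volumes, there are at most $\Theta/\pi$ of them. By compactness of $Y$, they account for all of $\Phi(E)$ near $p$.

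If $p$ is on a horizon, the observation above applies to every half-ball in each sector. Each sector therefore has the form $\theta_1<\theta<\theta_2$ about the horizon. If $p$ is regular, there is either one sector or a pair of complementary half-balls, and again they are sectors about a common axis.

The gluing replaces each sector by a sector of angle $\pi$ from $Q$, with the same axis and centre. The result is a ball in some $\H_{\Theta'}$, with $\Theta'$ as claimed. The new singular set is compact and is locally a geodesic, so it is a link. Away from a collar of the chosen component, $\Phi(E)$ is relatively compact in $N$, so the other boundary components are not affected.
\end{proof}

\subsection{The inner sector: beyond the bent surface}
\label{sec:inner}

\begin{proposition}\label{inner}
Let $\sigma=(X,\lambda)$ have genus $g\geq2$, and let $\epsilon>0$. There is a cone-manifold with $\sigma$ as one of its boundary components. Its cone angles lie in $(2\pi,2\pi+\epsilon)$, except for an angle $2\pi+w$ along each closed leaf of weight $w$.
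\end{proposition}

A convex boundary can be extended by flowing along its normals, but $P$ is concave. We shall thicken $\bar E$ slightly and carve the new layer so that all its concavity is concentrated on finitely many disjoint geodesic ridges. A small conical excess along the ridges then makes the boundary convex.

\subsubsection{Closed leaves}

Write $\lambda=\lambda_0+\sum w_i\gamma_i$, where $\lambda_0$ has no closed leaves. We shall construct a cone-manifold for $(X,\lambda_0)$ that contains $\bar E(X,\lambda_0)$ in its regular part. Each $\gamma_i$ is then a closed geodesic in a flat piece of $P$. Cut along the annulus of normal rays that go from $\gamma_i$ to infinity, and insert the Euclidean wedge (\ref{wedge}) of angle $w_i$. This grafts the boundary along $w_i\gamma_i$ and creates a horizon of angle $2\pi+w_i$; compare \cite{Br2}. So we may assume that $\lambda$ has no closed leaves.

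\subsubsection{Carving}

The bending measure now has no atoms. Hence $P$ has a unique support plane at each point, and is a $C^1$ surface. Thicken $\bar E$ beyond $P$ to an open hyperbolic manifold $U$. We call the new side ``below'', and write $d$ for the distance to $\bar E$.

There is a $T>0$ such that each $x\in P$ is the midpoint of an embedded geodesic segment of length $2T$ that lies in a leaf or in a flat piece of $P$. To see this, complete $\lambda$ to a lamination whose complement consists of ideal triangles. From a point of an ideal triangle one can move a distance $\log\sqrt3$ both towards and away from a suitable vertex without leaving the triangle. Now take $T$ less than this number and less than half the systole of $X$.

The support plane is constant along such a segment. Choose Fermi coordinates $(s,y,z)$ centred at $x$, with $s$ along the segment, $y$ across it in the support plane, and $z$ the distance below that plane. Fix constants
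\begin{equation}
0<c<\min(\pi/8,\epsilon/2),\qquad c/\pi\notin{\mathbb Q},\qquad \kappa<1<\kappa\cosh T .
\end{equation}
For small $h$, the box
\begin{equation}
B_x=\{\,|s|\leq T,\ \ |y|\leq 2h\cot c,\ \ |z|\leq 2h\,\}
\end{equation}
is embedded in $U$. Since $P$ is compact and $C^1$, we have $d=\max(z,0)+o(h)$ in $B_x$ as $h\to0$, uniformly in $x$.

Let the {\it ridge} $e_x$ be the geodesic $y=0$, $\tanh z=\tanh(\kappa h)\cosh s$. Let $A_x$ be the open wedge with edge $e_x$ and dihedral angle $\pi-2c$ that opens symmetrically downwards. In the box it is given by
\begin{equation}
z>\kappa h\cosh s+|y|\tan c+o(h).
\end{equation}
For small $h$, this formula gives three properties:
\begin{itemize}
\item $d>\kappa h/2$ on $\bar A_x\cap B_x$;
\item $d>h$ on $\bar A_x\cap\partial B_x$;
\item $A_x$ contains the point $(0,0,h)$.
\end{itemize}
Every point of the compact set $\{d=h\}$ is the point $(0,0,h)$ for its nearest point $x\in P$. Hence finitely many of the sets $A_j\cap{\rm int}\,B_j$ cover $\{d=h\}$.

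The first two properties and the covering survive small motions of the wedges. We move them so that the ridges are generic in the sense of Lemma~\ref{generic} of the Appendix, with $\Gamma$ the holonomy group of $\sigma$ and
\begin{equation}
\Theta=2\pi+2c .
\end{equation}
In particular, the ridges are disjoint. Let $K$ be the component containing $\bar E$ of
\begin{equation}
\{d\leq h\}\setminus\bigcup_j\,(A_j\cap B_j).
\end{equation}
It is complete, it contains a neighbourhood of $\bar E$, and its boundary is compact. Near each of its points it is the complement of finitely many of the wedges. The walls of the boxes and the level $d=h$ play no part in its boundary.

\subsubsection{Convexity}

Away from the ridges, $K$ is locally an intersection of half-spaces, and so it is locally convex. It has nonempty interior there, because all the faces are nearly horizontal.

The ridges meet $K$ in finitely many disjoint compact segments. Near a segment of $e_i$, identify the complement of $A_i$ with the sector $0\leq\theta\leq\pi+2c$ of $\H_\Theta$. This sector is convex in $\H_\Theta$, since the complementary angle is $\pi$. Each of the other wedges imposes locally a condition $f\leq0$, where $f$ is the hyperbolic sine of the signed distance to a face. We claim that this condition also defines a convex set.

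Along a geodesic that avoids the axis, $f''=f$. Consider a geodesic that crosses the axis, arriving from the angle $\theta_1$ and leaving at the angle $\theta_2$. Then $\pi\leq|\theta_1-\theta_2|\leq\pi+2c$. Let $\theta_0$ be the angle of the component of $\nabla f$ orthogonal to the axis. At the crossing, $f'$ jumps by a nonnegative multiple of
\begin{equation}
\cos(\theta_1-\theta_0)+\cos(\theta_2-\theta_0)
=2\cos\frac{\theta_1-\theta_2}{2}\,\cos\Big(\frac{\theta_1+\theta_2}{2}-\theta_0\Big).
\label{jump}
\end{equation}
The gradient of $f$ is within $c+o(1)$ of the downward direction, and $c<\pi/8$. It therefore points into $A_i$, so that $\theta_0\in[\pi+2c,2\pi]$. Since $(\theta_1+\theta_2)/2\in[\pi/2,\pi/2+2c]$, both cosines on the right of (\ref{jump}) are nonpositive. Thus $f''\geq f$ as a distribution. So $f$ has no positive interior maximum along a geodesic, and the claim follows.

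We have shown that $K$ is locally isometric to convex subsets of $\H_\Theta$.

\subsubsection{Closing the ridges}

By Lemma~\ref{extend} of the Appendix, $K$ lies in a complete space in which the ridge segments continue to finitely many disjoint singular lines. Both ends of each line reach a new closed boundary at infinity. Each end has a neighbourhood isometric to the half-space $\varphi>0$ of $\H_\Theta$.

Choose these half-spaces disjoint from each other and from $K$, and remove them. For each line, glue the two resulting conical planes by an isometry that reverses their boundary orientations. Each line becomes a closed horizon of angle $\Theta$, and the new boundary becomes a closed projective surface without cone points. This proves Proposition~\ref{inner}. \hfill$\Box$

\subsection{The outer sector: flexible handles}

\begin{proposition}\label{outer}
Let $\Sigma$ be a boundary component of genus at least two of a cone-manifold $N$, and let $\epsilon>0$. There are a closed connected surface $\Sigma'$ of higher genus and a nonempty open set ${\cal O}\subset{\cal P}(\Sigma')$ with the following property. For each $\sigma'\in{\cal O}$, one can modify $N$ inside a collar of $\Sigma$ to obtain a cone-manifold in which $\Sigma$ is replaced by $(\Sigma',\sigma')$. All the new horizons have cone angles within $\epsilon$ of $2\pi$.
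\end{proposition}

We shall attach handles to the collar, find a link of closed geodesics whose lengths detect every deformation, and then vary the cone angles along this link.

\subsubsection{Handles}

Fix a collar of $\Sigma$ bounded by a convex surface, and finitely many half-spaces in it whose discs at infinity cover $\Sigma$. Take a fine triangulation of $\Sigma$, and mark two points $v^+$ and $v^-$ near each vertex $v$. For each ordered pair $(u,v)$ of adjacent vertices, let $c_{uv}$ be the geodesic from $u^-$ to $v^+$ in one of the half-spaces.

If the triangulation is fine enough, any two of these lines at distance less than $1$ lie in a common half-space. Choose the marked points so that no four in one disc are concyclic. Then two lines without a common endpoint are a positive distance apart.

Choose a projective coordinate $z_p$ centred at each marked point $p$, and a small complex number $q\neq0$. Remove the half-spaces over the discs $|z_p|<|q|^{1/2}$, and glue their boundary planes in pairs by
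\begin{equation}
z_{v^+}\,z_{v^-}=q .
\label{plumb}
\end{equation}
This is the usual Klein--Maskit addition of handles. It replaces $\Sigma$ by a surface $\Sigma'$ of higher genus.

Let $W$ be the compact region between the inner convex surface, which we also call $\Sigma$, and a convex surface very far out near $\Sigma'$. It is a product with 1-handles attached, so it has the homotopy type of $\Sigma$ with one loop $a_v$ added at each vertex. The map $\pi_1\Sigma'\to\pi_1W$ is onto. The holonomy $\rho$ of $W$ is non-elementary and lifts to $SL(2,\C)$, by (F2).

\subsubsection{A supply of disjoint geodesics}

A closed edge path $v_0,v_1,\dots,v_0$, with backtracking allowed, defines a loop in $W$. The loop follows $c_{v_0v_1}$, crosses the handle at $v_1$, follows $c_{v_1v_2}$, and so on. Its geodesic pieces are long, and at each gluing plane their unit tangent vectors match up to $O(|q|^{1/2})$. By the Anosov closing lemma, the loop lies within $O(|q|^{1/2})$ of a closed geodesic, uniformly in the path.

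{\it For almost every small $q$, no two branches of these closed geodesics cross.} Suppose that two branches do cross. If the crossing is within distance $1$ of a gluing plane, both branches pass through that plane. Otherwise they follow two lines $c_{uv}$ that come within $O(|q|^{1/2})$ of each other, and for small $q$ these lines have a common endpoint. In both cases the two branches, lifted through a common point of the universal cover, pass through the same gluing plane.

Develop them in the coordinate $z_{v^+}$ of that plane. Let $\xi_1,\xi_2$ be their forward endpoints, and $\eta_1,\eta_2$ their backward endpoints. For a given pair of edge paths, these are fixed points of loxodromic elements, and they depend holomorphically on $q$. As $q\to0$, the $\xi_i$ tend to $0$, while the $\eta_i$ tend to other marked points. The cross-ratio
\begin{equation}
\frac{(\xi_1-\xi_2)(\eta_1-\eta_2)}{(\xi_1-\eta_2)(\eta_1-\xi_2)}
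\end{equation}
therefore tends to $0$, so it is either identically zero or nonconstant. A crossing requires it to be real and nonzero, and this happens only for a null set of $q$. There are countably many pairs of paths, and the claim follows.

The squared trace of any one of these loops is holomorphic in $q$, and is unbounded as $q\to0$. So it is not real for almost every $q$. Fix a $q$ with both properties. Then the geodesics are multiples of disjoint simple ones. Moreover $\rho(\pi_1W)$ is non-elementary and preserves no circle, so it is Zariski dense in $SL(2,\C)$ regarded as a real algebraic group.

\subsubsection{Their lengths detect all deformations}

Let $\Pi\subset\pi_1W$ be the semigroup of loops defined by closed edge paths at a base vertex. {\it It generates $\pi_1W$.} The directed graph of ordered pairs $(u,v)$ is strongly connected, so its directed loops generate its fundamental group. The edge $(u,v)$ maps to $e_{uv}a_v$, where $e_{uv}$ is the edge of the triangulation. Hence the path $(u,v)(u',v)^{-1}$ maps to $e_{uv}e_{vu'}$. In this way we obtain all the edge paths of even length in $\Sigma$. Going around a triangle changes the parity of a path, so we obtain all edge paths up to homotopy, and then each $a_v$.

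Now let $\beta$ be a cocycle representing a class in $H^1(W;\g)$. Suppose that ${\rm Re}\,\d L_\gamma(\beta)=0$ for all $\gamma\in\Pi$. We show that the class vanishes. The argument is of a kind familiar from the study of length spectra and Margulis invariants \cite{Benoist,ChD}.

Let $H$ be the real Zariski closure in $\g\rtimes SL(2,\C)$ of the pairs $(\beta(\gamma),\rho(\gamma))$, $\gamma\in\Pi$. A Zariski closed subsemigroup is a group, so $H$ contains these pairs for all $\gamma\in\pi_1W$. By Zariski density it projects onto $SL(2,\C)$. Since $\g$ is simple as a real Lie algebra, $H\cap\g$ is either $0$ or $\g$.

Differentiating $\tr\rho(\gamma)=\pm2\cosh(L_\gamma/2)$, we see that our assumption implies
\begin{equation}
{\rm Im}\Big[(\tr BA)^2\;\overline{\big((\tr A)^2-4\big)}\Big]=0
\qquad\mbox{for all }(B,A)\in H .
\end{equation}
This identity fails on the full group, so $H\cap\g=0$. Thus $H$ is the graph of a continuous cocycle on $SL(2,\C)$. By Whitehead's lemma this is a coboundary, and hence so is $\beta$.

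Since $H^1(W;\g)$ is finite-dimensional, finitely many of the geodesics suffice. They form a link $\L\subset W$, with $k$ components, such that
\begin{equation}
\beta\in H^1(W;\g),\quad {\rm Re}\,\d L_j(\beta)=0\ \ (j=1,\dots,k)\quad\Longrightarrow\quad\beta=0 .
\label{detect}
\end{equation}

\subsubsection{Varying the cone angles}

We first count dimensions, as in \cite{HK,Br1}. We have $H^0(W;\g)=0$ and $H^2(W;\g)=H^2(\Sigma;\g)=0$. Hence $H^1(W;\g)$ has complex dimension $-3\chi(W)$, which is half that of $H^1(\partial W;\g)$. Restriction to $\partial W$ is injective, because $\pi_1\Sigma'\to\pi_1W$ is onto. Its image is isotropic by Stokes' theorem, so it is Lagrangian.

The exact sequence of the pair $(W,W\setminus\L)$ reads
\begin{equation}
0\longrightarrow H^1(W;\g)\longrightarrow H^1(W\setminus\L;\g)
\stackrel{\d\mu}{\longrightarrow}\C^k\longrightarrow0 .
\end{equation}
The Zariski tangent space at $\rho$ to the representation variety of $W\setminus\L$ therefore has dimension $k-3\chi(W)+3$. By (F5), the variety is smooth at $\rho$. The map $\mu=(\mu_1,\dots,\mu_k)$ is a submersion, so near $\rho$ the set
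\begin{equation}
Z=\mu^{-1}(i\R^k)
\end{equation}
is a real manifold. Its points are the representations whose meridians are rotations.

{\it The restriction map $Z\to{\cal X}(\Sigma)\times{\cal X}(\Sigma')$ is a submersion at $\rho$.} Let $\beta\in H^1(\partial W;\g)$ be orthogonal to the image of its differential, for the real symplectic form ${\rm Im}\,\omega$. This image contains the complex Lagrangian subspace $H^1(W;\g)$. Hence $\beta$ belongs to that subspace, and $\d\mu(\beta)=0$. For any $b\in\R^k$ there is an $\alpha$ tangent to $Z$ with $\d\mu(\alpha)=ib$. By (\ref{stokes}),
\begin{equation}
0={\rm Im}\,\omega(\alpha,\beta)=\frac12\sum_j b_j\,{\rm Re}\,\d L_j(\beta).
\end{equation}
Now (\ref{detect}) gives $\beta=0$, as required.

We can therefore keep the holonomy on $\Sigma$ exactly fixed, and give $\Sigma'$ any holonomy close to its original one. By (F6), the representation is realized by a cone metric on $W$ with angles close to $2\pi$ along $\L$. The metric near $\Sigma$ is unchanged, so $W$ still fits the rest of $N$. The outer boundary remains strictly convex, and we attach an end to it by the normal flow. The projective structure at infinity is close to the original one and has the prescribed holonomy. By (F2), it ranges over an open set. This proves Proposition~\ref{outer}. \hfill$\Box$

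\subsection{The complete dual}

We can now prove Theorem~\ref{main}. Start with the cone-manifold of Proposition~\ref{inner}, and let $\Sigma$ be a boundary component other than $(S,\sigma)$. After adding handles as in (\ref{plumb}) if necessary, we may assume that $\Sigma$ has genus at least two. Apply Proposition~\ref{outer} to it.

By (F3) and (F4), the open set ${\cal O}$ contains a structure $(Y,w\gamma)$ in which $Y$ bounds a compact hyperbolic manifold and $w$ is as small as we wish. Choose this structure, and close off the boundary component by Lemma~\ref{cap}. Repeat for the other unwanted components, of which there are finitely many.

No step changes the structure $\sigma$. Each step changes the existing cone angles by an arbitrarily small amount, and creates only horizons with angles arbitrarily close to $2\pi$. What remains is a cone-manifold with boundary $(S,\sigma)$ and with the stated angles. \hfill$\Box$

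\subsection{Necessary horizons and the torus}

We turn to Theorem~\ref{sharp}.

{\it Part (a).} Fix a compact manifold $W$ with $\partial W=S$, and a link $\L\subset W$. Fix also rational multiples of $\pi$ as the angles on all but $m$ of its components. There are countably many such choices.

For each choice, consider the representations of $\pi_1(W\setminus\L)$ that are non-elementary on $S$, have loxodromic longitudes, and send the meridians to rotations about the same axes, with the prescribed angles. They form a semialgebraic set, and hence a finite union of manifolds.

On the tangent space to one of these manifolds, the kernel of $\d\mu$ has real codimension at most $m$. By (\ref{stokes}), this kernel restricts to an isotropic subspace of $H^1(S;\g)$, of real dimension at most $6g-6$. The restriction map to ${\cal X}(S)$ thus has rank at most $6g-6+m$. If $m<6g-6$, its image has measure zero by Sard's theorem. By (F2), the corresponding cosmologies form a null set.

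{\it Part (b).} At a point of the closed leaf, $\bar E$ is a sector of angle $\pi+w>2\pi$. By Lemma~\ref{embed}, the interior of this sector embeds in the dual, so its centre cannot go to a regular point. As in the proof of Lemma~\ref{cap}, it is a sector about a horizon. That horizon has cone angle at least $\pi+w$.

{\it Part (c).} Suppose that a complete dual $M$ exists. By Lemma~\ref{embed}, it contains the whole region $r>0$ of (\ref{wedge}), modulo the lattice. The part $r<\eta$ has volume of order $\eta^2$.

If the lattice contains no nonzero imaginary number, its real parts are dense in $\R$. The diameter of the torus at fixed $r$ then tends to zero with $r$, and these tori converge to a point of $M$. The part $r<\eta$ lies in the ball of radius $\eta$ about this point. That ball has volume $O(\eta^3)$, a contradiction.

Otherwise, let $i\Theta$ generate the imaginary elements of the lattice. The completion of the end is a quotient of $\H_\Theta$ by a screw motion. This is the BTZ black hole with cone angle $\Theta$, and it is a complete dual. In any complete dual $M$, the frontier of the end lies in a rectifiable closed curve, which cannot separate $M$ even locally. The end therefore fills the complement of this curve, and $M$ is its completion. \hfill$\Box$

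\section{Discussion and outlook}
\label{sec:4}

For genus $g\geq2$, every de Sitter cosmology has a complete Euclidean partner whose only singularities are conical horizons. We close with some remarks.

\begin{enumerate}
\item {\it Relation to the Wick rotation.} By Lemma~\ref{embed}, every complete dual contains the end $E(\sigma)$, which is the region reached by the canonical Wick rotation of \cite{BB}. That part of the dual is determined by the cosmology. Our construction of the rest involves many choices, and we claim no uniqueness for it. The torus behaves differently because its end closes up on a line, which leaves no room for an interior.

\item {\it Horizons.} In the coordinates of \cite{CG}, the condition in Theorem~\ref{sharp}(c) says that the two boost parameters are rationally dependent. A generic $T^2$ cosmology therefore needs the twist singularity of \cite{CT}, whereas in higher genus a twist is never needed. We have not controlled the signs of the defects, and Theorem~\ref{sharp}(b) shows that conical excesses are sometimes unavoidable. Nor have we bounded the number of horizons, or prescribed the topology of the dual. It would be interesting to know when $6g-6$ horizons suffice.

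\item {\it Wormholes and path integrals.} Given several cosmologies of genus at least two, apply Proposition~\ref{inner} to each. Join the resulting manifolds by handles (\ref{plumb}) between their unwanted boundaries, and then close those boundaries off. The result is a {\it connected} cone-manifold whose boundary consists of exactly the given structures. Thus any finite family of such cosmologies is dual to a single Euclidean wormhole with conical horizons. These are classical statements. We make no claim about the weight of such geometries in a path integral.
\end{enumerate}

\appendix
\section{Lines without collisions: extending a convex set}

The ridges of Sec.~\ref{sec:inner} leave $K$ obliquely, so their continuations might meet. We first show that a generic choice prevents this, and then construct the extension.

\subsection{Generic ridges}

\begin{lemma}\label{generic}
Let $\Gamma\subset G$ be a countable group, and let $\Theta/\pi$ be irrational. For oriented geodesics $e_1,\dots,e_n$ of $\H^3$, let $x_j$ be the rotation by $\Theta$ about $e_j$. For almost every choice of the $e_j$, the following holds. If $a$ and $b$ are distinct conjugates of generators $x_j$ in the abstract free product $\Gamma*\langle x_1\rangle*\dots*\langle x_n\rangle$, their axes have disjoint closures in $\H^3\cup\C P^1$.
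\end{lemma}

\begin{proof}
If the closures of the axes meet, then $\tr(ab)$ is real. This trace is a holomorphic function of the endpoints $\xi_j,\eta_j$ of the $e_j$. As there are countably many pairs $(a,b)$, it suffices to show that it is not constant.

The elements $a$ and $b$ fix different vertices of the Bass--Serre tree, so $ab$ is not conjugate into a factor. It is thus conjugate to a word
\begin{equation}
x_{j_1}^{k_1}\gamma_1\cdots x_{j_m}^{k_m}\gamma_m ,\qquad m\geq1,\quad k_l\neq0,\quad\gamma_l\in\Gamma,
\end{equation}
in which $\gamma_l\neq1$ whenever $j_l=j_{l+1}$, the indices being cyclic. Put $\eta_j=\xi_j-\delta$. As $\delta\to0$,
\begin{equation}
\delta\,x_j^k\longrightarrow\pm2i\sin(k\Theta/2)
\begin{pmatrix}\xi_j\\1\end{pmatrix}\begin{pmatrix}1&-\xi_j\end{pmatrix},
\end{equation}
and the sine does not vanish. Hence $\delta^m\tr(ab)$ has a nonzero limit, provided that $\gamma_l\,\xi_{j_{l+1}}\neq\xi_{j_l}$ for all $l$. This holds for generic $\xi_j$, so the trace is unbounded.
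\end{proof}

\subsection{The extension}

\begin{lemma}\label{extend}
The set $K$ of Sec.~\ref{sec:inner} lies in a complete space, locally isometric to $\H_\Theta$, whose singular set consists of finitely many disjoint complete geodesics. This space is compactified by $(S,\sigma)$ and by a further closed surface. Each point of that surface has a neighbourhood isometric to a half-space of $\H^3$ or, if it is an endpoint of a singular line, to the half-space $\varphi>0$ of $\H_\Theta$.
\end{lemma}

We use standard properties of ${\rm CAT}(-1)$ spaces \cite{BH}. Since $\Theta>2\pi$, the space $\H_\Theta$ is ${\rm CAT}(-1)$. A geodesic that runs along its axis for a positive time stays on the axis in both directions.

\subsubsection{Small neighbourhoods}

Call a complete length space with compact boundary a {\it block} if it has the following properties.
\begin{itemize}
\item Its singular set consists of finitely many disjoint compact segments.
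\item Near each segment it is isometric to a closed convex subset of $\H_\Theta$ that meets the axis in exactly that segment.
\item Elsewhere it is locally isometric to closed convex subsets of $\H^3$ with nonempty interior.
\end{itemize}
The set $K$ is a block. The universal cover of a block is ${\rm CAT}(-1)$, by the Cartan--Hadamard theorem.

Every block has a $\delta$-neighbourhood for small $\delta$. Over the points near a singular segment, take the neighbourhood in $\H_\Theta$. Over the remaining boundary points, attach the outward normal segments of length $\delta$, as in \cite{CEG}. The overlaps can be chosen a positive distance from the axes, so the two constructions agree there when $\delta$ is small. Neighbourhoods of convex sets are convex, so the smaller closed neighbourhoods are again blocks.

These extensions are canonical, and hence nested. Their union $V$ is the open $T_*$-neighbourhood of $K$, for some maximal $T_*\leq\infty$. Let $\tilde V\supset\tilde K$ be the universal covers. We refer to the continued singular segments as {\it lines}.

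The distance to $\tilde K$ is convex. Once a line has left $\tilde K$, this distance therefore increases along it at least linearly. The nearest point projection to $\tilde K$ contracts exponentially with the distance, so each line has a bounded projection. There are finitely many lines modulo deck transformations. Consequently, {\it only finitely many lines meet any set whose projection to $\tilde K$ is bounded.}

Flow along a vector field that is tangent to the lines and increases the distance to $K$. This shows that the regular part of $V$ is homotopy equivalent to that of a thin neighbourhood of $K$. Its fundamental group is thus generated by $\pi_1K$ and one meridian for each segment. Its holonomy lies in the group generated by $\Gamma$ and the rotations $x_j$ about the developed ridges. Every meridian is conjugate in this group to some $x_j^{\pm1}$. By Lemma~\ref{generic}, {\it two lines, developed along any path in the regular part, either lie on the same geodesic of $\H^3$ or lie on geodesics with disjoint closures.}

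\subsubsection{No two lines have a common endpoint}

Suppose that two lines of $\tilde V$ converge to the same point $y$. Here $y$ is in the metric completion if $T_*<\infty$, and at infinity if $T_*=\infty$.

Choose points $p,p'$ on the two lines, close to $y$. By the finiteness just proved, we may assume that the geodesics from $[p,p']$ to $y$ meet only lines that converge to $y$. Passing to a subsegment, we may also assume that $[p,p']$ has no singular interior point. Its endpoints still lie on distinct lines converging to $y$.

If a geodesic to $y$ met one of these lines, it would coincide with the line from there on, by uniqueness of geodesics to $y$. It would then lie entirely on the line. Hence the geodesics from the interior points of $[p,p']$ to $y$ are regular.

The triangle they sweep out develops into $\H^3$. Two of its sides lie on developed lines, and these have a common point in $\H^3\cup\C P^1$. The developed lines must therefore lie on the same geodesic. The developed segment $[p,p']$ lies on it too, so $[p,p']$ starts along the line through $p$. It then stays on that line, which contradicts the choice of $p'$.

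\subsubsection{Completeness}

Suppose that $T_*<\infty$. The completion of $V$ has compact boundary, since this boundary is a uniform limit of the compact boundaries of the smaller blocks. Each line has finite length. By the previous step and local finiteness, the closures of the lines are disjoint and have disjoint convex neighbourhoods.

Consider an open convex subset of $\tilde V$ that meets exactly one line. Polar coordinates about a point of this line define a local isometry from the subset to $\H_\Theta$. This map takes geodesics to local geodesics, which are geodesics in a ${\rm CAT}(-1)$ space. It is therefore an isometric embedding with convex image. In the same way, an open convex subset that meets no line embeds in $\H^3$.

Taking closures, we see that the completion of $V$ is a block. It can then be extended further, a contradiction. Hence $T_*=\infty$, and $V$ is complete.

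\subsubsection{The boundary at infinity}

Let $\xi$ be a point at infinity of $\tilde V$ that is not a limit of points of $\tilde K$. Choose a ray to $\xi$, along the line ending at $\xi$ if there is one. For a point $p$ on the ray, let $V_p$ consist of the points seen from $p$ at an acute angle to $\xi$.

As $p\to\xi$, the sets $V_p$ shrink to $\xi$, and their projections to $\tilde K$ are bounded. They meet only finitely many lines, and at most one of these ends at $\xi$. For $p$ far enough out, $V_p$ therefore meets no other line. Polar coordinates at $p$ identify it with a half-space of $\H^3$, or with the half-space $\varphi>0$ of $\H_\Theta$.

The projection to $\tilde K$ extends continuously to these points $\xi$, and maps them properly to $\partial\tilde K$. The deck group therefore acts on them freely and properly, with compact quotient. This quotient is the required closed surface. The remaining end of $V$ is $E(\sigma)\subset K$. This proves Lemma~\ref{extend}. \hfill$\Box$

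\end{document}
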